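# A pigeonhole proof that finite bijective left non-degenerate Yang–Baxter solutions are non-degenerate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Castelli, Catino and Stefanelli proved that every finite bijective left non-degenerate set-theoretic solution of the Yang–Baxter equation is right non-degenerate. We prove this directly from the definitions, by sliding a letter through the words that act trivially and applying the pigeonhole principle. The proof uses no diagonal map, no auxiliary algebraic structure and no earlier result. The versions for finite orbits and for q-cycle sets follow in a few lines. The same argument proves the converse, due to Colazzo, Jespers, Van Antwerpen and Verwimp.

## 1. The theorem and its earlier proofs

Let $X$ be a non-empty set, and write a map $r\colon X^2\to X^2$ as
$$r(x,y)=(\lambda_x(y),\rho_y(x)).$$
Call $r$ *left non-degenerate* if every $\lambda_x$ is bijective, and *right non-degenerate* if every $\rho_y$ is bijective. Call it a *solution* if $r_1r_2r_1=r_2r_1r_2$, where $r_1=r\times\mathrm{id}$ and $r_2=\mathrm{id}\times r$.

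The next two paragraphs are needed only for parts (b) and (c) of the theorem below.

A left non-degenerate map $r$ determines two operations
$$x\cdot u=\sigma_x(u):=\lambda_x^{-1}(u),\qquad u:x=\delta_u(x):=\rho_{x\cdot u}(x),$$
so that
$$r(x,\;x\cdot u)=(u,\;u:x).\tag{1}$$
Conversely, any two operations for which all $\sigma_x$ are bijective define a left non-degenerate map by (1). Since $(x,u)\mapsto(x,x\cdot u)$ is a bijection of $X^2$, formula (1) shows that $r$ is bijective if and only if all $\delta_u$ are. In that case let $\mathcal G\le\operatorname{Sym}(X)$ be the group generated by all $\sigma_x$ and $\delta_x$.

A *regular q-cycle set* [R2] is a set with two operations such that all $\sigma_x$ and $\delta_x$ are bijective and
$$\sigma_{x\cdot u}\,\sigma_x=\sigma_{u:x}\,\sigma_u,\qquad
\delta_{x\cdot u}\,\delta_x=\delta_{u:x}\,\delta_u,\qquad
\delta_{x\cdot u}\,\sigma_x=\sigma_{u:x}\,\delta_u\tag{2}$$
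for all $x,u$. It is *non-degenerate* if the two *diagonal maps* $x\mapsto x\cdot x$ and $x\mapsto x:x$ are bijective.

**Theorem** (Castelli–Catino–Stefanelli [CCS, Theorems 5 and 8, Corollaries 6 and 9]).

- **(a)** *Every finite bijective left non-degenerate solution is right non-degenerate.*
- **(b)** *More generally, a bijective left non-degenerate solution is right non-degenerate if all its $\mathcal G$-orbits are finite.*
- **(c)** *A regular q-cycle set is non-degenerate if all its $\mathcal G$-orbits are finite. In particular, every finite regular q-cycle set is non-degenerate.*

### Earlier proofs

For involutive solutions ($r^2=\mathrm{id}$), part (a) is due to Rump [R1, Theorem 2] and to Jespers and Okniński [JO, Corollary 2.3]. Later proofs of this case, all through the diagonal map, appear in [JPZ], [BKSV] and [Fe]. The general case was asked by Cedó, Jespers and Verwimp [CJV, Question 4.2].

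The simplest earlier proof of (a) that I know is the one in [CCS], which adapts [JPZ]. It has four steps.

1. Translate the solution into a regular q-cycle set, using [R2, Proposition 1].
2. Derive the identity $(\sigma_x^{-1}(y):x):(\sigma_x^{-1}(y):x)=y:(x:x)$ and its analogue for the other operation.
3. Iterate these identities to show that the diagonal maps are surjective, hence bijective.
4. Apply Rump's criterion [R2, Corollary 2 of Proposition 8], which says that a bijective left non-degenerate solution is right non-degenerate exactly when its diagonal maps are bijective.

Steps 1 and 4 are quoted in [CCS] rather than proved. A computational treatment of a criterion as in step 4 is given in [Fa, §2.1].

Colazzo, Jespers, Van Antwerpen and Verwimp [CJVV, Theorem 3.1] gave another proof of (a) and proved its converse. They pass to the structure YB-semitruss and again show first that a diagonal map is bijective. Jedlička and Pilitowska [JP], also using diagonal maps, later removed the finiteness assumption from the converse.

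### What is new

The contribution is the proof in Section 2, which to my knowledge is new. It uses none of the four steps above and obtains the surjectivity of $\rho_y$ directly. Section 3 deduces (b) and (c), so the bijectivity of the diagonal maps becomes a consequence instead of a tool. Section 4 reads the finite converse off the same construction. No cited result is used in any proof.

The ingredients are classical. Sliding a letter through a word is the standard way to extend a solution to words [LYZ, GM]. Elements that act trivially (the socle) have been used since [ESS]. In automata theory, a result close in spirit to the converse says that an invertible reversible Mealy automaton generating a finite group is bireversible [AKLMP, Corollary 22].

## 2. The finite case

Comparing the first coordinates of $r_2r_1r_2(x,y,z)$ and $r_1r_2r_1(x,y,z)$ shows that every solution satisfies
$$r(x,y)=(u,v)\quad\Longrightarrow\quad\lambda_x\lambda_y=\lambda_u\lambda_v.\tag{$*$}$$
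This is all we use of the Yang–Baxter equation: we prove (a) and (b) for every bijective left non-degenerate map satisfying $(*)$.

Write tuples as words, and for $w=x_1\cdots x_m$ put $\lambda_w=\lambda_{x_1}\cdots\lambda_{x_m}$. Then $(*)$ says that applying $r$ to two adjacent letters of $w$ does not change $\lambda_w$.

**Proof of (a).** Fix $y,v\in X$, and let $m$ be the order of the permutation $\lambda_v$. The finite set
$$S=\{w\in X^m \mid \lambda_w=\mathrm{id}\}$$
contains the word $v\cdots v$.

Given $w\in S$, take the word $wy$ and apply $r$ successively in positions $(m,m+1),\ (m-1,m),\ \dots,\ (1,2)$. The first letter of the result is $\lambda_w(y)=y$, so the effect is
$$wy\ \longmapsto\ yw'\qquad\text{for some }w'\in X^m.$$
By $(*)$ we have $\lambda_w\lambda_y=\lambda_y\lambda_{w'}$, so $w'\in S$.

Since $r$ is injective, the map $w\mapsto w'$ is injective, and therefore permutes $S$. Hence $w'=v\cdots v$ for some $w=x_1\cdots x_m$. The last letter of $w'$, produced by the first application of $r$, is $\rho_y(x_m)$. Thus $\rho_y(x_m)=v$. So every $\rho_y$ is surjective, and hence bijective. ∎

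## 3. Finite orbits and q-cycle sets

**Proof of (b).** Let $y,a,b\in X$, and let $Y$ be the union of their $\mathcal G$-orbits, a finite set. Every $\sigma_x$ and $\delta_x$ permutes $Y$. By (1), $r$ therefore restricts to a bijective left non-degenerate map on $Y^2$, which still satisfies $(*)$.

By Section 2, $\rho_y$ permutes $Y$. So $a$ lies in the image of $\rho_y$, and $\rho_y(a)=\rho_y(b)$ implies $a=b$. As $a$ and $b$ were arbitrary, $\rho_y$ is bijective on $X$. ∎

**Proof of (c).** Define $r$ by (1). It is bijective and left non-degenerate, and inverting both sides of the first identity in (2) gives $(*)$. So the proof of (b) applies, and every $\rho_t$ is bijective.

Given $t\in X$, choose $x$ with $\rho_t(x)=t$ and put $u=\lambda_x(t)$. Then $x\cdot u=t=u:x$. Cancelling $\sigma_t$ and $\delta_t$ in the first two identities of (2) gives $\sigma_x=\sigma_u$ and $\delta_x=\delta_u$. Therefore
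$$u\cdot u=x\cdot u=t,\qquad x:x=u:x=t.$$
Both $u$ and $x$ lie in the orbit of $t$. So each diagonal map sends every orbit onto itself. The orbits are finite, so both maps are bijective. ∎

This completes the proof of the Theorem.

## 4. The converse from the same argument

Section 2 used the last letter of the word $yv\cdots v$. Its first two letters give the converse.

**Proposition** ([CJVV, Theorem 3.1]). *A finite solution that is left and right non-degenerate is bijective.*

**Proof.** Fix $y,v\in X$, and define $m$, $S$ and the map $S\to S$, $w\mapsto w'$, as in Section 2. Their construction did not use the injectivity of $r$.

Write $w=x_1\cdots x_m$ and $w'=x_1'\cdots x_m'$. The successive applications of $r$ are
$$r(x_i,y_i)=(y_{i-1},x_i')\qquad(i=m,\dots,1),\qquad\text{with } y_m=y.$$
Since $\rho_{y_i}$ is injective, $y_i$ and $x_i'$ determine $x_i$, and hence $y_{i-1}$. Thus $w$ can be recovered from $w'$, from right to left.

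So $w\mapsto w'$ again permutes $S$, and some word $wy$ is sent to $yv\cdots v$. The first two letters $(y,v)$ are the output of the last application of $r$. Hence $r$ is surjective, and therefore bijective. ∎

**Remark.** Rump's degenerate example [R1, Example 1] shows how the argument fails without finiteness. Take $X=\mathbb Z$ and $x\cdot u=x:u=u-\min(0,x)$. For $v=0$ and $y=-1$ we get $m=1$ and $S=\{0,1,2,\dots\}$. The map $w\mapsto w'$ is the shift $w\mapsto w+1$, which is injective but misses $v$.

## References

[AKLMP] A. Akhavi, I. Klimann, S. Lombardy, J. Mairesse, M. Picantin, *On the finiteness problem for automaton (semi)groups*, Internat. J. Algebra Comput. 22 (2012); arXiv:1105.4725.

[BKSV] M. Bonatto, M. Kinyon, D. Stanovský, P. Vojtěchovský, *Involutive latin solutions of the Yang–Baxter equation*, J. Algebra 565 (2021); arXiv:1910.02148.

[CCS] M. Castelli, F. Catino, P. Stefanelli, *Left non-degenerate set-theoretic solutions of the Yang–Baxter equation and dynamical extensions of q-cycle sets*, J. Algebra Appl. 21 (2022); arXiv:2001.10774.

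[CJV] F. Cedó, E. Jespers, C. Verwimp, *Structure monoids of set-theoretic solutions of the Yang–Baxter equation*, Publ. Mat. 65 (2021), 499–528.

[CJVV] I. Colazzo, E. Jespers, A. Van Antwerpen, C. Verwimp, *Left non-degenerate set-theoretic solutions of the Yang–Baxter equation and semitrusses*, J. Algebra 610 (2022); arXiv:2109.04978.

[ESS] P. Etingof, T. Schedler, A. Soloviev, *Set-theoretical solutions to the quantum Yang–Baxter equation*, Duke Math. J. 100 (1999), 169–209.

[Fa] M. A. Farinati, *Biracks: a notational proposal and applications*, arXiv:2407.07650.

[Fe] E. Feingesicht, *Dehornoy's class and Sylows for set-theoretical solutions of the Yang–Baxter equation*, arXiv:2302.02652.

[GM] T. Gateva-Ivanova, S. Majid, *Matched pairs approach to set theoretic solutions of the Yang–Baxter equation*, J. Algebra 319 (2008), 1462–1529.

[JO] E. Jespers, J. Okniński, *Monoids and groups of I-type*, Algebr. Represent. Theory 8 (2005), 709–729.

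[JP] P. Jedlička, A. Pilitowska, *Diagonals of solutions of the Yang–Baxter equation*, arXiv:2402.15652.

[JPZ] P. Jedlička, A. Pilitowska, A. Zamojska-Dzienio, *The retraction relation for biracks*, J. Pure Appl. Algebra 223 (2019); arXiv:1808.03302.

[LYZ] J.-H. Lu, M. Yan, Y.-C. Zhu, *On the set-theoretical Yang–Baxter equation*, Duke Math. J. 104 (2000), 1–18.

[R1] W. Rump, *A decomposition theorem for square-free unitary solutions of the quantum Yang–Baxter equation*, Adv. Math. 193 (2005), 40–55.

[R2] W. Rump, *A covering theory for non-involutive set-theoretic solutions to the Yang–Baxter equation*, J. Algebra 520 (2019), 136–170.
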